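\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mc}{\mathcal}
\newcommand{\h}{\hbar}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Higher complex structures and polynomial flat families]{Higher Complex Structures and Polynomial Families of Flat Connections}
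\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomas showed that a flat family of connections $\lambda\Phi+d_A+\lambda^{-1}\Psi$, with $\Phi$ induced by a higher complex structure $\mu$, determines a $\mu$-holomorphic covector. He also showed that certain infinitesimal gauge transformations act on these data as infinitesimal higher diffeomorphisms. We prove a converse to the first statement and integrate the second.

Every $\mu$-holomorphic covector of every higher complex structure comes from a Laurent polynomial family of connections which is flat for all $\lambda\in\C^*$. Every higher diffeomorphism is realized by a gauge transformation between such families. Three terms suffice when the product of the sizes of $\mu$ and of the covector is small, and so for every $\mu$ and all small covectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

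\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$. Hitchin \cite{Hi} discovered a contractible component of the $\mathrm{PSL}_n(\mathbb R)$-character variety of $S$ extending Teichm\"uller space, and asked for its geometric meaning. One proposal, due to Fock and Thomas \cite{FT}, is the notion of a \textbf{higher complex structure}. This is a tuple $\mu=(\mu_2,\dots,\mu_n)$ of generalized Beltrami differentials, taken up to a group of Hamiltonian diffeomorphisms of $T^*S$ called \textbf{higher diffeomorphisms} (see also \cite{No}). A cotangent vector to the resulting moduli space $\mc T^n(S)$ is a tuple $t=(t_2,\dots,t_n)$ of differentials solving a linear first order system. Such a $t$ is called \textbf{$\mu$-holomorphic}.

Building on \cite{BFK}, Thomas \cite{Th} extracted a pair $(\mu,t)$ from a family of connections
\begin{equation}\label{three}
C(\lambda)=\lambda\Phi+d_A+\lambda^{-1}\Psi .
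\end{equation}
We call this pair the \textbf{symbol} of the family. His main theorem \cite[Theorem 4.7]{Th} says that $t$ is $\mu$-holomorphic if the family is flat. His second theorem \cite[Theorem 4.10]{Th} realizes infinitesimal higher diffeomorphisms by infinitesimal gauge transformations. Two questions remain: \emph{which pairs are symbols of flat families, and are finite higher diffeomorphisms also gauge transformations?}

The known answers are formal or local. Thomas conjectured that for any $\mu$ and small $\mu$-holomorphic $t$ there is a unique flat family \eqref{three} satisfying a reality condition \cite[Conjecture 5.4]{Th}. In \cite{ThW} he gave a formal reconstruction of a connection from $(\mu,t)$, leaving convergence aside. Kydonakis--Reid--Thomas \cite{KRT} showed that $\mu$-holomorphicity is equivalent to the solvability of the flatness equation at order $\lambda^0$. They solved the real problem for $t=0$ and $\mu$ near the Fuchsian locus. They also proved that the monodromy is constant along any given path of solutions whose structures are higher diffeomorphic. Chatzimarkou \cite{Ch} then showed that for $n\geq3$ existence and uniqueness of positive solutions of the real problem cannot both hold for all $\mu$.

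In this paper we drop the reality condition and allow finitely many negative powers of $\lambda$. We then answer both questions, with no smallness or genericity assumption.

\bigskip
\noindent\textbf{\textit{Structure and results.}}
We assume $n\geq3$, since for $n=2$ the required families are given by complex projective structures. Section \ref{S2} collects the linear theory, and Section \ref{S3} constructs flat families converging near $\lambda=\infty$. In Section \ref{S4} we make them polynomial, which gives the first main result.

\begin{introthm}[Theorem \ref{converse}]\label{A}
Let $\mu$ be any higher complex structure. A covector $t$ is $\mu$-holomorphic if and only if $(\mu,t)$ is the symbol of a family
$$C(\lambda)=\lambda\Phi+d_A+\lambda^{-1}\Psi_1+\dots+\lambda^{-N}\Psi_N$$
which is flat for all $\lambda\in\C^*$. Moreover, $d_A$ can be any connection with covector $t$ satisfying $d_A\Phi=0$.
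\end{introthm}

More precisely, any family which is flat up to a given order in $\lambda^{-1}$ agrees up to that order with an exactly flat polynomial family. The proof glues a convergent family near $\lambda=\infty$ to a family near $\lambda=0$ taken from a polynomial parametrization of flat connections. Gluing by Birkhoff factorization is a standard device, used for instance by Heller--Heller \cite{HH}. The parametrization, constructed in Appendix \ref{App}, uses Gromov's idea of sprays on the complement of a subvariety of codimension two \cite{Gr}.

In Section \ref{S5} we integrate the action of higher diffeomorphisms.

\begin{introthm}[Theorem \ref{integrate}]\label{B}
Let $C$ be a flat polynomial family with symbol $(\mu,t)$, and let $(\mu',t')$ be the image of $(\mu,t)$ under a higher diffeomorphism. Then a gauge transformation, holomorphic in $\lambda\in\C^*$, takes $C$ to a flat polynomial family with symbol $(\mu',t')$.
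\end{introthm}

The reason is that $\lambda^{-1}$ times the Atiyah--Bott form converges to the canonical symplectic form of $T^*\mc T^n(S)$.

In Section \ref{S6} we return to the original form \eqref{three}. Let $\Sigma$ be the Riemann surface induced by $\mu$. Using $C^4$-norms for its hyperbolic metric, put
\begin{equation}\label{norms}
|\mu|=\max_{3\leq k\leq n}\|\mu_k\|^{1/(k-2)},\qquad |t|=\max_{2\leq k\leq n}\|t_k\|^{1/(k-1)}.
\end{equation}

\begin{introthm}[Theorem \ref{threeterm}]\label{C}
There is $\varepsilon=\varepsilon(\Sigma,n)>0$ such that every $\mu$-holomorphic pair with $|\mu|\,|t|<\varepsilon$ is the symbol of a flat family \eqref{three}. In particular, for every $\mu$, a covector is $\mu$-holomorphic if and only if some non-zero multiple of it comes from a flat family \eqref{three}.
\end{introthm}

This is the existence statement of \cite[Conjecture 5.4]{Th} with the reality condition removed. The best possible converse would be Theorem \ref{A} with $N=1$ for all pairs. We prove this only in the range of Theorem \ref{C}, and our proof of Theorem \ref{A} gives no bound on $N$.

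\bigskip
\noindent\textbf{\textit{Notations.}}
We fix a reference Riemann surface $\Sigma$ on $S$, with canonical bundle $K$ and local coordinate $z$. We put $\h=\lambda^{-1}$ and $q=(n^2-1)(g-1)$. The Sobolev space with $k$ derivatives in $L^2$ is $W^k$. Smooth or holomorphic dependence on parameters refers to the $C^\infty$-topology. Gauge transformations act by $G\cdot(d+A)=d+GAG^{-1}-dG\,G^{-1}$.

\section{Higher complex structures}\label{S2}

This section recalls the objects of \cite{FT,Th} in the form we need and establishes their linear theory.

\subsection{Families and their symbols}

Let $V=\bigoplus_{i=1}^nK^{(n+1-2i)/2}$, $\g=\mathfrak{sl}(V)$ and $\Omega^j=\Omega^j(S,\g)$. In the local frame of $V$ given by $z$, put
$$f=\sum_{i}E_{i+1,i},\qquad H=\diag\big(i-\tfrac{n+1}2\big)_i,\qquad\text{so that }[H,f]=f.$$
Both $f\,dz$ and $H$ are globally defined. The centralizer $Z(f)$ is spanned by $f,\dots,f^{n-1}$. Its annihilator for the trace form is $\mathfrak m=\operatorname{im}\ad_f$.

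A higher complex structure is given by $\mu_k\in\Gamma(K^{1-k}\otimes\bar K)$ for $2\leq k\leq n$, with $|\mu_2|<1$. One has $\mu_2=0$ exactly when $\Sigma$ is the induced Riemann surface. The associated field is
$$\Phi=\Phi_\mu=f\,dz+\Phi_2\,d\bar z,\qquad \Phi_2=\sum_k\mu_kf^{k-1}.$$
A \textbf{covector} is a tuple $t_k\in\Gamma(K^k)$, $2\leq k\leq n$, and we put $t_k=0$ for $k>n$. It is $\mu$-holomorphic if for all $k$ the expression
$$\zeta_k(\mu,t)=-\delbar t_k+\sum_{j\geq2}\big((j-1)\mu_j\,\del t_{j+k-2}+(j+k-2)\,t_{j+k-2}\,\del\mu_j\big)$$
vanishes. We then also call the pair $(\mu,t)$ $\mu$-holomorphic. The covector of a connection $d_A=d+A_1dz+A_2d\bar z$ is $t_k=\tr(f^{k-1}A_1)$, as in \cite[Proposition 4.3]{Th}. The same formula defines a covector $t(b)$ for $b\in\Omega^1$.

\begin{definition}
A \textbf{family} is a series $C=\lambda\Phi_\mu+d_A+\sum_{j\geq1}\h^j\Psi_j$, with $\Psi_j\in\Omega^1$, which converges for small $\h$. It is \textbf{polynomial} if the sum is finite. Its \textbf{symbol} is $(\mu,t)$, where $t$ is the covector of $d_A$.
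\end{definition}

Since $\Phi\wedge\Phi=0$, the curvature of a family is
\begin{equation}\label{curv}
F(C)=\lambda\,d_A\Phi+\big(F(A)+[\Phi\wedge\Psi_1]\big)+O(\h).
\end{equation}

\subsection{$\mu$-holomorphicity and curvature}

We have $[\Phi\wedge b]=([f,b_2]-[\Phi_2,b_1])\,dz\wedge d\bar z$, and $\operatorname{im}\ad_{\Phi_2}\subset\mathfrak m$. So the image of the bundle map $[\Phi\wedge\cdot\,]$ consists of the $\mathfrak m$-valued $2$-forms. Denote its kernel by $\mc Z_\mu$. Define
$$\Lambda_\mu(b_1dz)=\Big(\sum_k\mu_k\sum_{i+j=k-2}f^ib_1f^j\Big)_0\,d\bar z,$$
where the subscript denotes the trace-free part. The inner sum has commutator $[f^{k-1},b_1]$ with $f$. Hence
\begin{equation}\label{Z}
\mc Z_\mu=\{\,b+\Lambda_\mu b+u\;:\;b\in K\otimes\g,\ u\in\bar K\otimes Z(f)\,\}.
\end{equation}
This gives an isomorphism $\iota_\mu:\mc Z_0\to\mc Z_\mu$ which is affine in $\mu$.

Let $D$ be the diagonal connection on $V$ induced by the hyperbolic metric. For $\tau\in\Omega^{1,0}$ put
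$$d_{\mu,\tau}=D+\tau+\Lambda_\mu\tau+\sum_k(D_\del\mu_k)\,Hf^{k-2}\,d\bar z .$$
Since $[Hf^{k-2},f]=f^{k-1}$, we have $d_{\mu,\tau}\Phi=0$. The covector of $d_{\mu,\tau}$ is $t(\tau)$. Every covector $t$ occurs, as one sees by taking $\tau_t=\sum_kt_kE_{1k}\,dz$.

The next lemma is essentially contained in \cite[Section 7]{KRT}. We include the short computation.

\begin{lemma}\label{trace}
If $d_A\Phi=0$ and $d_A$ has covector $t$, then $\tr(f^{k-1}F(A))=\zeta_k(\mu,t)\,dz\wedge d\bar z$. Thus $t$ is $\mu$-holomorphic if and only if $F(A)$ is $\mathfrak m$-valued.
\end{lemma}

\begin{proof}
The hypothesis reads $[A_2,f]=\del\Phi_2+[A_1,\Phi_2]$. Pairing it with $Hf^{k-2}$ gives
$$\tr(f^{k-1}A_2)=\sum_j(j-1)\mu_jt_{j+k-2}.$$
Next,
$$\tr(f^{k-1}[A_1,A_2])=\sum_{a+b=k-2}\tr\big(A_1f^a[A_2,f]f^b\big)=(k-1)\sum_jt_{j+k-2}\,\del\mu_j,$$
because the terms quadratic in $A_1$ cancel on exchanging $a$ and $b$. Insert both identities into $F(A)=(\del A_2-\delbar A_1+[A_1,A_2])\,dz\wedge d\bar z$.
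\end{proof}

\begin{lemma}\label{onto}
Let $\mu$ be a higher complex structure and let $d_A\Phi=0$.
\begin{enumerate}
\item The operator $\zeta(\mu,\cdot)$ is elliptic and surjective, with kernel of dimension $q$.
\item For $b\in\Gamma(\mc Z_\mu)$ we have $\tr(f^{k-1}d_Ab)=\zeta_k(\mu,t(b))\,dz\wedge d\bar z$.
\item The operator $d_A:\Gamma(\mc Z_\mu)\to\Omega^2$ has surjective principal symbol, and
$$\Omega^2=d_A\Gamma(\mc Z_\mu)+[\Phi\wedge\Omega^1].$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator is triangular. Its $k$-th diagonal entry is, up to sign, a Dolbeault operator for the complex structure $\mu_2$ on a line bundle of degree $k(2g-2)>2g-2$. This entry is surjective, with kernel of dimension $(2k-1)(g-1)$.

(2) Apply Lemma \ref{trace} to $d_A+\epsilon b$ and differentiate at $\epsilon=0$.

(3) The bundle $\mc Z_\mu$ has rank $(n^2-1)+(n-1)$. Let $\xi\neq0$ be a real cotangent vector and let $v$ span its kernel. The kernel of $\xi\wedge\cdot$ on $\mc Z_\mu$ is $\xi\otimes Z(\Phi(v))$. It has dimension $n-1$, since $\Phi(v)$ is principal nilpotent. So $\xi\wedge\cdot$ is onto. Finally, $t(b)$ is arbitrary by \eqref{Z}. By (1) and (2), $d_A\Gamma(\mc Z_\mu)$ therefore surjects onto $\Omega^2$ modulo the $\mathfrak m$-valued forms.
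\end{proof}

\subsection{Higher diffeomorphisms and slices}\label{slices}

A Hamiltonian acts on pairs through a tuple $v_k\in\Gamma(K^{1-k})$, $2\leq k\leq n$, by the formulas (see \cite{FT} and \cite[Section 4.3]{Th})
\begin{equation}\label{flow}
\begin{aligned}
\dot\mu_\ell&=\delbar v_\ell+\sum_{j+k-2=\ell}\big((k-1)v_k\del\mu_j-(j-1)\mu_j\del v_k\big),\\
\dot t_\ell&=\sum_k\big((k-1)v_k\del t_{k+\ell-2}+(k+\ell-2)t_{k+\ell-2}\del v_k\big).
\end{aligned}
\end{equation}
A \textbf{higher isotopy} is a smooth path $(\mu^s,t^s)$, $s\in[0,1]$, of $\mu$-holomorphic pairs solving \eqref{flow} for some smooth path $v^s$. A higher diffeomorphism is the time-one map of a Hamiltonian flow, so it moves a pair along a higher isotopy.

Write $\langle\nu,t\rangle=\sum_k\int_S\nu_kt_k\,dz\wedge d\bar z$, and consider the canonical $2$-form
$$\omega(\delta,\delta')=\langle\delta'\mu,\delta t\rangle-\langle\delta\mu,\delta't\rangle .$$
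Integration by parts shows that for every variation $(\delta\mu,\delta t)$,
\begin{equation}\label{moment}
\sum_k\int_Sv_k\,\delta\zeta_k\,dz\wedge d\bar z=\langle\dot\mu,\delta t\rangle-\langle\delta\mu,\dot t\rangle .
\end{equation}
So the velocity of a higher isotopy is $\omega$-orthogonal to all variations through $\mu$-holomorphic pairs.

Now let $(\mu^s,t^s)$ be any smooth path of $\mu$-holomorphic pairs. By Lemma \ref{onto}, the kernels of $\zeta(\mu^s,\cdot)$ form a vector bundle of rank $q$ over $[0,1]$. Choose tuples of Beltrami differentials $\nu^s_1,\dots,\nu^s_q$, smooth in $s$, such that the functionals $\langle\nu_i^s,\cdot\rangle$ are a basis of the dual of this kernel. For small $p=(x,y)\in\C^{2q}$, define $\mu(s,p)$ and $t(s,p)$ by
$$\mu(s,p)=\mu^s+\sum_ix_i\nu_i^s,\qquad\zeta\big(\mu(s,p),t(s,p)\big)=0,\qquad\langle\nu_i^s,t(s,p)-t^s\rangle=y_i.$$
This is an invertible linear elliptic problem for $t(s,p)$, so the solution is smooth in $s$ and holomorphic in $p$. For fixed $s$ we call $p\mapsto(\mu(s,p),t(s,p))$ a \textbf{slice}. On each slice $\omega=\sum_idy_i\wedge dx_i$ is non-degenerate.

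\section{Flat families near $\lambda=\infty$}\label{S3}

In this section we solve the flatness equation for large $\lambda$. It looks like a singular perturbation problem, because of the term $\lambda\Phi$. The singularity disappears if the leading part of the correction is taken in $\mc Z_\mu$.

\subsection{Removing the curvature}

\begin{prop}\label{germ}
Let $C'(s,p,\h)$ be families, converging on a common disc, which are smooth in $s\in[0,1]$ and holomorphic in a parameter $p$ near $0$. Suppose $F(C')=O(\h^m)$ with $m\geq1$. For small $(p,\h)$ there are flat families $C=C'+O(\h^m)$, with the same regularity, such that:
\begin{enumerate}
\item If $C'(0,0,\cdot)$ is flat, then $C(0,0,\cdot)=C'(0,0,\cdot)$.
\item For each $\eta\in\Omega^2$ there are $b\in\Gamma(\mc Z_\mu)$ and $c\in\Omega^1$, holomorphic in $(p,\h)$ including at $\h=0$, with $d_C(b+\h c)=\eta$.
\end{enumerate}
In particular, for $\h\neq0$ the complex $(\Omega^\bullet,d_C)$ has $\HH^0=\HH^2=0$ and $\dim\HH^1=2q$.
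\end{prop}

\begin{proof}
Write $C'=\lambda\Phi+d_A+\h B$ and $F(C')=\h^mE$. By \eqref{curv}, $d_A\Phi=0$. We look for $C=C'+\h^ma$, where $a=b+\h c$ and $b\in\Gamma(\mc Z_\mu)$. As $[\Phi\wedge b]=0$, flatness becomes
\begin{equation}\label{main}
E+d_Ab+[\Phi\wedge c]+\h\big(d_Ac+[B\wedge a]+\h^{m-1}a\wedge a\big)=0 .
\end{equation}

Put $P_{s,p}=d_A\circ\iota_\mu$, and let $P_s^*$ be the formal adjoint of $P_{s,0}$. We take $b=\iota_\mu P_s^*u$ with $u\in\Omega^2$. By Lemma \ref{onto}(3), the operator $P_{s,p}P_s^*$ is elliptic for small $p$. For $p=0$ it has the same range as $P_{s,0}$. By the same lemma and compactness of $[0,1]$, there is a finite-dimensional space $U\subset\Omega^1$ such that
$$L_s:W^4\times U\to W^2,\qquad L_s(u,c)=P_{s,0}P_s^*u+[\Phi\wedge c]$$
is surjective for all $s$. The kernels of the $L_s$ consist of smooth elements and form a vector bundle over $[0,1]$. We require $(u,c)$ to be $L^2$-orthogonal to $\ker L_s$.

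For $(p,\h)=(0,0)$, equation \eqref{main} is now the invertible linear equation $L_s(u,c)=-E$. The implicit function theorem and compactness give a locally unique solution for small $(p,\h)$, smooth in $s$ and holomorphic in $(p,\h)$. Equation \eqref{main} expresses $P_{s,p}P_s^*u$ as a polynomial in $c$, $u$ and the first derivatives of $u$, with smooth coefficients. By elliptic bootstrapping, $u$ and its derivatives in the parameters are locally bounded in every $W^k$. This gives the regularity.

Statement (1) follows from local uniqueness, since $E=0$ there. The linearization of \eqref{main} is $(u,c)\mapsto d_C(b+\h c)$. It stays invertible for small $(p,\h)$, which gives (2). Hence $\HH^2=0$. Then $\HH^0=0$ by Poincar\'e duality, and the Euler characteristic gives $\dim\HH^1$.
\end{proof}

\subsection{Semiclassical limit of the Atiyah--Bott form}

Recall from \cite{AB,Go} that $\int_S\tr(a\wedge a')$ is a non-degenerate pairing on $\HH^1$ of a flat connection.

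\begin{prop}\label{versal}
Let $(\mu^s,t^s)$ be a smooth path of $\mu$-holomorphic pairs, and let $C^0$ be a flat family with symbol $(\mu^0,t^0)$. There are flat families $C(s,p,\h)$ as in Proposition \ref{germ}, whose symbols are the slices $(\mu(s,p),t(s,p))$, with $C(0,0,\cdot)=C^0$. The $2$-form
$$\Omega(X,Y)=\h\int_S\tr(\del_XC\wedge\del_YC)$$
in the variables $(s,p)$ is holomorphic at $\h=0$, where it equals $\omega$. For small $p$ and small $\h\neq0$, the classes of $\del_{p_1}C,\dots,\del_{p_{2q}}C$ form a basis of $\HH^1$.
\end{prop}

\begin{proof}
Write $C^0=\lambda\Phi+d_A+\h B(\h)$. By \eqref{Z}, $d_A=d_{\mu^0,\tau}+u$ for some $\tau$ and some $u\in\Gamma(\bar K\otimes Z(f))$. Put
$$d_{A(s,p)}=d_{\mu(s,p),\,\tau+\tau_{t(s,p)-t^0}}+u .$$
This connection annihilates $\Phi_{\mu(s,p)}$ and has covector $t(s,p)$. By Lemma \ref{trace}, the $2$-form $F(A(s,p))+[\Phi_{\mu(s,p)}\wedge B(0)]$ is $\mathfrak m$-valued. It vanishes at $(s,p)=(0,0)$. Using a fixed right inverse of $\ad_f$, write it as $-[f\,dz\wedge\psi(s,p)]$ with $\psi$ of type $(0,1)$. By \eqref{curv}, the families
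$$C'=\lambda\Phi_{\mu(s,p)}+d_{A(s,p)}+\h\big(B(\h)+\psi(s,p)\big)$$
have curvature $O(\h)$. Proposition \ref{germ} with $m=1$ gives $C$.

We have $\del_XC=\lambda\sum_k\del_X\mu_k\,f^{k-1}d\bar z+\del_XA+O(\h)$. The wedge product of two leading terms is zero, and the cross terms give $\Omega=\omega+O(\h)$. So $\Omega$ is non-degenerate in the variables $p$. The forms $\del_{p_i}C$ are $d_C$-closed, so their classes are independent. They form a basis because $\dim\HH^1=2q$.
\end{proof}

\section{Polynomial families of flat connections}\label{S4}

We now replace a convergent flat family by a polynomial one. We first explain how to glue two families along a circle, and then find two families which match.

\subsection{Gluing}

Fix a smooth unimodular trivialization of $V$ and a circle $\gamma=\{|\h|=r\}$. Let $\mc H=W^1(\gamma)$. It is a Banach algebra in which Laurent polynomials are dense. It splits as $\mc H_+\oplus\mc H_-$, the closed spans of the $\h^j$ with $j\geq0$ and with $j<0$. We call a smooth $\mc H$-valued function or form on $S$ \textbf{outer} if it takes values in $\h^N\mc H_-$ for some $N$. Outer functions form an algebra which is stable under differentiation along $S$.

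\begin{prop}\label{glue}
Let $m\geq1$, and let $C_\inn,C_\out$ be loops of flat connections parametrized by $\gamma$. Suppose that the connection matrix of $C_\inn$ is smooth with entries in $\h^{-1}\mc H_+$, and that the connection matrix of $C_\out$ is outer. Suppose also that $G\cdot C_\inn=C_\out$ for a smooth map $G:S\to\SL_n(\mc H)$.

Then $G=G_\out G_\inn$, where $G_\out$ is outer and $G_\inn:S\to\SL_n(\mc H_+)$ is smooth and congruent to $1$ modulo $\h^{m+1}$. The loop
$$C=G_\inn\cdot C_\inn=G_\out^{-1}\cdot C_\out$$
is a Laurent polynomial in $\h$, flat for all $\h\neq0$, and $C=C_\inn+O(\h^m)$.
\end{prop}

\begin{proof}
Let $\mc P$ be the subgroup of $\mc G=C^0(S,\SL_n(\mc H))$ with entries in $C^\infty(S)[\h,\h^{-1}]$. We claim that $\mc P$ is dense.

Over a commutative Banach algebra, Gaussian elimination writes any unimodular matrix near $1$ as a product of elementary matrices whose entries depend analytically on it. Approximating these entries shows that the closure of $\mc P$ contains a neighborhood of $1$. It therefore contains the identity component of $\mc G$. The group of components is
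$$[S\times S^1,\mathrm{SU}(n)]=\HH^3(S\times S^1,\mathbb Z)=\mathbb Z.$$
It is generated by the Bott element $(\h\pi_x+1-\pi_x)(\h\pi_{x_0}+1-\pi_{x_0})^{-1}$, where $x\mapsto\pi_x$ is a smooth map of degree one from $S$ to the rank one orthogonal projections of $\C^2$. This element lies in $\mc P$, which proves the claim.

Write $G=G_0G_1$ with $G_0\in\mc P$ and $G_1$ close to $1$. By the inverse function theorem, $G_1$ has a Birkhoff factorization $G_-G_+$ (compare \cite[Chapter 8]{PS}). The factors are unimodular, close to $1$ and smooth on $S$. The entries of $G_--1$ lie in $\mc H_-$, and those of $G_+$ in $\mc H_+$. Write $G_+$ as a product of elementary matrices over $\mc H_+$, and truncate their entries modulo $\h^{m+1}$. This gives $G_2\in\mc P$, polynomial in $\h$. Take $G_\out=G_0G_-G_2$ and $G_\inn=G_2^{-1}G_+$.

The first expression for $C$ shows that $C=C_\inn+O(\h^m)$, with no Fourier modes below $\h^{-1}$. The second shows that $C$ is outer. So $C$ is a Laurent polynomial. Its curvature vanishes on $\gamma$, hence identically.
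\end{proof}

\subsection{Flatness from $\mu$-holomorphicity}

Let $\mc R=\Hom(\pi_1S,\SL_n(\C))$. This variety is irreducible \cite{Li,RBC}. It is smooth at the points where $\HH^2=0$, and there its tangent space is the space of cocycles \cite{Go}. So the irreducible representations are dense in $\mc R$, and their conjugacy classes form a connected complex manifold $\mc X$ with tangent spaces $\HH^1$. We write $\mon$ for the class of the monodromy.

The outer family comes from the following statement, proved in Appendix \ref{App}.

\begin{prop}\label{chart}
There are a polynomial map $\Xi$ from some $\C^M$ to a finite-dimensional affine space of connections on $V$, and open subsets $\mc X'\subset\mc X^{st}\subset\mc X$, such that:
\begin{enumerate}
\item All values of $\Xi$ are flat.
\item Each of $\mc X'$, $\mc X^{st}$ is the complement of a nowhere dense closed analytic subset in the next set.
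\item Every smooth loop in $\mc X'$ lifts to a smooth loop in $\C^M$ along which $\mon\circ\,\Xi$ is a submersion.
\end{enumerate}
\end{prop}

\begin{thm}\label{converse}
Let $C'$ be a family with $F(C')=O(\h^m)$, $m\geq1$. Then there is a polynomial family $C=C'+O(\h^m)$ which is flat for all $\lambda\in\C^*$.

Consequently, $(\mu,t)$ is the symbol of a flat polynomial family if and only if $t$ is $\mu$-holomorphic. In that case the term $d_A$ can be any connection with covector $t$ and $d_A\Phi=0$.
\end{thm}

\begin{proof}
The second statement follows from the first. By \eqref{curv} and Lemma \ref{trace}, the covector of a flat family is $\mu$-holomorphic. Conversely, let $t$ be $\mu$-holomorphic, and let $d_A$ be as in the statement, for instance $d_A=d_{\mu,\tau_t}$. By Lemma \ref{trace} we can solve $F(A)+[\Phi\wedge\Psi]=0$. Then the first statement applies to $C'=\lambda\Phi+d_A+\h\Psi$ with $m=1$.

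\smallskip
\emph{Step 1: choice of the circle.} Proposition \ref{germ} gives a flat family $C^0=C'+O(\h^m)$. Apply Proposition \ref{versal} to $C^0$ and a constant path, and put
$$\hat C(p,\h)=C(0,\h^{m+1}p,\h)=C^0(\h)+O(\h^m).$$
This is defined for $p$ in a ball around $0$ and $\h$ in a punctured disc, and the classes of the $\del_{p_i}\hat C$ form a basis of $\HH^1$.

Fix $\h_0$ in the punctured disc. The conjugates of the monodromies of $\hat C(p,\h_0)$ fill an open subset of $\mc R$. So there is $p_0$ with $\mon\hat C(p_0,\h_0)\in\mc X'$. Consider the holomorphic curve $\h\mapsto\hat C(p_0,\h)$. Its monodromy is irreducible outside a discrete set of values of $\h$. On the complement, which is connected, it lies in $\mc X^{st}$ outside a discrete set, and likewise for $\mc X'$. So only countably many $\h$ are excluded, and we can choose a circle $\gamma$ on which $\mon\hat C(p_0,\cdot)$ is a loop in $\mc X'$. Let $w_0:\gamma\to\C^M$ be a lift as in Proposition \ref{chart}(3).

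\smallskip
\emph{Step 2: matching the monodromies.} For $\h\in\gamma$, the map $p\mapsto\mon\hat C(p,\h)$ is a local biholomorphism at $p_0$. For $w$ near $w_0(\h)$ we can therefore define a small $\Theta(\h,w)\in\C^{2q}$ by
$$\mon\hat C\big(p_0+\Theta(\h,w),\h\big)=\mon\Xi(w).$$
The map $\Theta$ is smooth, holomorphic in $w$, and zero along $w_0$. Along $w_0$ the derivative $\del_w\Theta$ is surjective, so it has a smooth right inverse. Let $R$ be a matrix of Laurent polynomials which approximates this right inverse in $\mc H$. Let $\Pi:\mc H\to\mc H_-$ be the projection, and consider the smooth map
$$\mc H^M\times\mc H_-^{2q}\to\mc H_-^{2q},\qquad(\tilde w,y)\mapsto\Pi\,\Theta(\cdot,\tilde w+Ry),$$
defined near $(w_0,0)$. It vanishes at $(w_0,0)$, and its derivative in $y$ there is close to the identity. By the implicit function theorem, for every $\tilde w$ near $w_0$ it has a zero with $y$ small.

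Choose $\tilde w$ to be a Laurent polynomial, and put $w=\tilde w+Ry$ and $p=\Theta(\cdot,w)$. Then $w$ has entries in $\h^N\mc H_-$ for some $N$, while $p$ has entries in $\mc H_+$. By the maximum principle, $p$ is small on the whole disc bounded by $\gamma$. Put
$$C_\inn(\h)=\hat C(p_0+p(\h),\h),\qquad C_\out(\h)=\Xi(w(\h)).$$
Then $C_\inn=C'+O(\h^m)$ is a flat family, and $C_\out$ is outer because $\Xi$ is polynomial. On $\gamma$ the two have the same irreducible monodromy.

\smallskip
\emph{Step 3: gluing.} For $\h\in\gamma$ there is a gauge transformation $G(\h)$ with $G\cdot C_\inn=C_\out$. By Schur's lemma it is unique up to an $n$-th root of unity. Locally on $\gamma$, it is obtained by evaluating at $w=w(\h)$ a smooth function of $\h$, of $w$ and of the point of $S$. So it is smooth on $S$ with values in $W^1$-functions of $\h$.

After one turn around $\gamma$, $G$ is multiplied by some $e^{2\pi ij/n}$. Put $\Delta=\h^{-j/n}\diag(\h^j,1,\dots,1)$. Then $\Delta G$ is single-valued and unimodular. The loop $\Delta\cdot C_\out$ is still outer, since the scalar factor acts trivially on connections. Proposition \ref{glue}, applied to $C_\inn$, $\Delta\cdot C_\out$ and $\Delta G$, gives $C$.
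\end{proof}

\section{Higher diffeomorphisms as gauge transformations}\label{S5}

We now lift a higher isotopy to a path of flat families with constant monodromy. As in the Hamiltonian description of isomonodromic deformations, we follow the kernel of a $2$-form, here the form $\Omega$ of Proposition \ref{versal}.

\begin{thm}\label{integrate}
Let $(\mu^s,t^s)$ be a higher isotopy generated by $v^s$, and let $C^0$ be a flat family with symbol $(\mu^0,t^0)$.
\begin{enumerate}
\item There is a smooth path of flat families $C^s$, $s\in[0,1]$, starting at $C^0$, with symbols $(\mu^s,t^s)$, such that
$$\dot C^s=d_{C^s}u^s,\qquad u^s=\lambda\sum_kv_k^sf^{k-1}+O(1).$$
\item If $C^0$ is polynomial, then a gauge transformation holomorphic in $\lambda\in\C^*$ takes it to a flat polynomial family with symbol $(\mu^1,t^1)$.
\end{enumerate}
\end{thm}

The leading term of $u^s$ is that of the operator $\sum_k\hat v_k\nabla^{k-1}$ in \cite[Theorem 4.10]{Th}.

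\begin{proof}
(1) Take $C(s,p,\h)$ from Proposition \ref{versal}. Since $\Omega$ is non-degenerate in the variables $p$, the conditions
$$\Omega(\del_s+X,\del_{p_j})=0\quad\text{for all }j$$
define $X(s,p,\h)\in\C^{2q}$. It is smooth in $s$ and holomorphic in $(p,\h)$, including at $\h=0$. By \eqref{moment} we have $X(s,0,0)=0$. So the solution of $\dot p=X(s,p,\h)$, $p(0)=0$, is identically zero for $\h=0$. For small $\h$ it therefore exists on all of $[0,1]$, is holomorphic in $\h$, and is $O(\h)$.

Put $C^s(\h)=C(s,p(s,\h),\h)$. This family differs from $C(s,0,\h)$ by a $(0,1)$-form independent of $\h$ and by terms $O(\h)$. Hence its symbol is $(\mu^s,t^s)$.

For $\h\neq0$, the form $\dot C^s$ is closed and pairs to zero with a basis of $\HH^1$. So $\dot C^s=d_{C^s}u^s$, and $u^s$ is unique because $\HH^0=0$. By ellipticity, $u^s$ is smooth in $s$ and holomorphic in $\h\neq0$.

To find its polar part, fix $\eta\in\Omega^2$ and write $\eta=d_{C^s}(b+\h c)$ as in Proposition \ref{germ}(2). Let $b_0$ be the value of $b$ at $\h=0$. Stokes' theorem gives
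$$\int_S\tr(u^s\eta)=-\int_S\tr\big(\dot C^s\wedge(b+\h c)\big)=\lambda\langle\dot\mu^s,t(b_0)\rangle+O(1).$$
By Lemma \ref{onto}(2), $\tr(f^{k-1}\eta)=\zeta_k(\mu^s,t(b_0))\,dz\wedge d\bar z$. So \eqref{moment} gives
$$\langle\dot\mu^s,t(b_0)\rangle=\sum_k\int_Sv_k^s\tr(f^{k-1}\eta).$$
As $\eta$ is arbitrary, the Laurent expansion of $u^s$ is as stated.

(2) Solving $\dot G^s=-u^sG^s$ with $G^0=1$ gives $C^s=G^s\cdot C^0$, with $G^s$ holomorphic on a punctured disc. Apply Proposition \ref{glue} on a small circle $\gamma$, with $m=1$, $C_\inn=C^1$, $C_\out=C^0$ and $G=(G^1)^{-1}$. We get a flat polynomial family $C=G_\out^{-1}\cdot C^0$ with the same symbol as $C^1$. The map $G_\out$ extends holomorphically outside $\gamma$. On $\gamma$ it equals $GG_\inn^{-1}$, which extends to the punctured disc. By Morera's theorem it is holomorphic on $\C^*$.
\end{proof}

\section{Three-term families}\label{S6}

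In this last section we take $\Sigma$ to be the induced Riemann surface, so that $\mu_2=0$. We first deform the Fuchsian family by the implicit function theorem, as \cite{KRT} do for the real problem with $t=0$. Then we use a scaling symmetry which the reality condition would destroy.

\begin{thm}\label{threeterm}
There is $\varepsilon(\Sigma,n)>0$ such that every $\mu$-holomorphic pair with $|\mu|\,|t|<\varepsilon$, in the sense of \eqref{norms}, is the symbol of a flat family $\lambda\Phi+d_A+\lambda^{-1}\Psi$ with $\Psi$ of type $(0,1)$.
\end{thm}

\begin{proof}
\emph{Step 1: small pairs.} Let $h$ be the diagonal harmonic metric of the Higgs bundle $(V,f\,dz)$ \cite{Hi}, and let $e\,d\bar z$ be the adjoint of $f\,dz$. The Chern connection of $h$ is $D$. Both $f\,dz$ and $e\,d\bar z$ are parallel, and $F(D)+[f\,dz\wedge e\,d\bar z]=0$. The subbundle $\mathfrak m$ is parallel, with orthogonal complement $\ker\ad_e$. Let $\pi_{\mathfrak m}$ be the orthogonal projection onto it.

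For a $(1,0)$-form $\tau$ with values in $\mathfrak m$ and a $(0,1)$-form $\psi$ with values in $\g$, put
$$d_A=d_{\mu,\tau_t+\tau},\qquad\Psi=e\,d\bar z+\psi.$$
Then $d_A\Phi=0$, $\Psi\wedge\Psi=0$, and $d_A$ has covector $t$. If $t$ is $\mu$-holomorphic, Lemma \ref{trace} shows that the family is flat exactly when
$$\mc E(\mu,t;\tau,\psi):=\big(\pi_{\mathfrak m}(F(A)+[\Phi\wedge\Psi]),\ d_A\Psi\big)=0 .$$
The map $\mc E$ is a continuous polynomial in $(\mu,t)\in C^4$ and $(\tau,\psi)\in W^3$, with values in $W^2$, and it vanishes at the origin. Write $\del,\delbar$ for the covariant derivatives of $D$. The derivative of $\mc E$ in $(\tau,\psi)$ at the origin is the elliptic operator
$$(\tau,\psi)\mapsto\big(-\delbar\tau+[f,\psi],\ \del\psi-[e,\tau]\big)\,dz\wedge d\bar z .$$
Its cokernel consists of the pairs $(u,v)\in\Gamma(\mathfrak m)\oplus\Gamma(\g)$ with $\del u=[f,v]$ and $\delbar v=[e,u]$. For such a pair,
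$$\int_S|[f,v]|^2=\int_Sh([f,v],\del u)=-\int_Sh([f,\delbar v],u)=-\int_S|[e,u]|^2 .$$
So $[e,u]=0$, and hence $u=0$. Then $v$ is a holomorphic section of $Z(f)\cong\bigoplus_{k\geq2}K^{1-k}$, so $v=0$. The derivative is therefore surjective.

The implicit function theorem gives $\delta>0$ such that $\mc E=0$ has a solution whenever $|\mu|,|t|<\delta$. The principal part of $\mc E$ is linear in $(\tau,\psi)$, has smooth coefficients, and is elliptic for small $\mu$. So the solution is smooth.

\smallskip
\emph{Step 2: scaling.} Let $c>0$. If $C(\lambda)$ is a flat three-term family with symbol $(\mu_k,t_k)$, then $c^{-H}\cdot C(c\lambda)$ is a flat three-term family with symbol
$$(c^{2-k}\mu_k,\ c^{k-1}t_k).$$
This operation is invertible and preserves $\mu$-holomorphicity. It replaces $(|\mu|,|t|)$ by $(|\mu|/c,\,c|t|)$. If $|\mu|\,|t|<\delta^2$, some $c$ makes both numbers smaller than $\delta$. Thus $\varepsilon=\delta^2$ works.
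\end{proof}

Since $\zeta(\mu,t)$ is linear in $t$, the last sentence of Theorem \ref{C} follows.

\appendix
\section{Proof of Proposition \ref{chart}}\label{App}

We present stable bundles on $\Sigma$ as extensions of one fixed type. For such extensions the flatness equation reduces to a finite system of polynomial equations, which we then parametrize.

\subsection{A linear family of bundles}

Fix a line bundle $\mc L$ of degree $2g$. Put $\mc N=(\mc L^{-1})^{\oplus(n-1)}$, $E_0=\mc N\oplus\mc L^{n-1}$ and $\mathfrak n=\Hom(\mc L^{n-1},\mc N)$. Identify $E_0$ with $V$ as a smooth $\SL_n(\C)$-bundle, and fix a Hermitian metric on $\mc L$. Let $\mathbb H\cong\HH^1(\mathfrak n)$ be the space of harmonic $(0,1)$-forms with values in $\mathfrak n$. For $\alpha\in\mathbb H$, the operator $\delbar+\alpha$ defines an extension $E_\alpha$ of $\mc L^{n-1}$ by $\mc N$.

We have $\End_0E_\alpha/\mathfrak n\cong\Hom(\mc N,E_\alpha)$. Hence the Kodaira--Spencer map
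\begin{equation}\label{KS}
\mathbb H\to\HH^1(\End_0E_\alpha)\quad\text{is surjective if }\HH^1(E_\alpha\otimes\mc L)=0.
\end{equation}

\begin{lemma}\label{codim}
The Zariski closed set of $\alpha$ for which $E_\alpha$ is not stable has codimension at least $2$ in $\mathbb H$.
\end{lemma}

\begin{proof}
Suppose $\HH^1(E_\alpha\otimes\mc L)\neq0$. Then there is a non-zero map $E_\alpha\otimes\mc L\to K$. For degree reasons its restriction $\varphi:\mc O^{n-1}\to K$ is non-zero, and $\varphi_*\alpha=0$ in $\HH^1(K\otimes\mc L^{-n})$. For fixed $\varphi$ the map $\varphi_*$ is onto, so this imposes $2gn-g+1$ independent conditions on $\alpha$. As $\varphi$ depends on $(n-1)g$ parameters, these $\alpha$ form a set of codimension at least $gn+1$.

It remains to consider an irreducible component $Y$ of the non-stable locus at whose general point \eqref{KS} is surjective. Some relative Quot scheme of subbundles $F\subset E_\alpha$, of rank $0<k<n$ and degree $\deg F\geq0$, dominates $Y$. By generic smoothness, each tangent vector at a general point of $Y$ lifts to a first order deformation of a pair $(E_\alpha,F)$. It therefore lies in the kernel of the surjection
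$$\mathbb H\to\HH^1(\End_0E_\alpha)\to\HH^1(\Hom(F,E_\alpha/F)).$$
By Riemann--Roch, the last space has dimension at least $n\deg F+k(n-k)(g-1)\geq n-1\geq2$.
\end{proof}

\subsection{Flat connections in this family}

Let $D_0$ be the Chern connection of $E_0$. For $\beta\in\Omega^{1,0}$, the connection $D_0+\alpha+\beta$ is flat if and only if
\begin{equation}\label{lin}
\delbar\beta+\ad_\alpha\beta+\kappa_\alpha=0,\qquad\kappa_\alpha=F(D_0)+D_0\alpha .
\end{equation}
Let $B$ and $B'$ be the kernel and the harmonic cokernel of $\delbar:\Omega^{1,0}\to\Omega^{1,1}$. Let $\pi$ be the projection onto $B'$, and let $J$ be the Green operator, so that $\delbar J=1-\pi$ and $J\pi=0$. The operator $J$ preserves the three-step grading of $\End_0E_0$, while $\ad_\alpha$ raises it. So $(J\ad_\alpha)^3=0$.

Equation \eqref{lin} is equivalent to the two conditions
$$\beta=(1+J\ad_\alpha)^{-1}(b-J\kappa_\alpha)\ \text{ for some }b\in B,\qquad\pi(\ad_\alpha\beta+\kappa_\alpha)=0.$$
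The first makes $\beta$ a polynomial in $(\alpha,b)$. The second then reads $T(\alpha)b=c(\alpha)$, where $c$ and
$$T(\alpha)=\pi\ad_\alpha(1+J\ad_\alpha)^{-1}:B\to B'$$
are polynomial in $\alpha$.

If $E_\alpha$ is stable, then $T(\alpha)$ is onto. Indeed, by Serre duality we can solve $\delbar\beta+\ad_\alpha\beta=y$ for any $y\in B'$, and then $b=\beta+J\ad_\alpha\beta$ lies in $B$ and satisfies $T(\alpha)b=y$. Put
$$\overline{\mc Q}=\{(\alpha,b):T(\alpha)b=c(\alpha)\},$$
and let $\mc Q\subset\overline{\mc Q}$ be the open set where $E_\alpha$ is stable. It is an affine bundle over the stable locus of $\mathbb H$.

\subsection{A polynomial parametrization}

Choose linear coordinates $\alpha_1,\dots,\alpha_l$ on $\mathbb H$, with basis vectors $\epsilon_i$. By Lemma \ref{codim}, for each $i$ there is a non-zero polynomial $\phi_i$, \emph{independent of $\alpha_i$}, which vanishes on the non-stable locus. By the Nullstellensatz, after replacing $\phi_i$ by a power, it lies in the ideal of maximal minors of $T$. So $TR_i=\phi_i\,\mathrm{Id}$ for some polynomial matrix $R_i$.

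For $w_i\in\C$, define the $i$-th move $(\alpha,b)\mapsto(\alpha',b')$ by
$$\alpha'=\alpha+w_i\phi_i(\alpha)\epsilon_i,\qquad b'=b+R_i(\alpha')\,\frac{c(\alpha')-c(\alpha)-(T(\alpha')-T(\alpha))b}{\phi_i(\alpha)} .$$
The fraction is a polynomial in $(\alpha,b,w_i)$. Since $\phi_i(\alpha')=\phi_i(\alpha)$, the move preserves $\overline{\mc Q}$. So does the vertical move
$$b\mapsto b+\big(\phi_1(\alpha)-R_1(\alpha)T(\alpha)\big)w',\qquad w'\in B.$$
Fix $(\alpha^*,b^*)\in\mc Q$ with all $\phi_i(\alpha^*)\neq0$. Apply to it the moves $1,\dots,l$, and then the vertical move. This gives a polynomial map $\C^M=\C^l\times B\to\overline{\mc Q}$. Composing with $(\alpha,b)\mapsto D_0+\alpha+\beta$ defines $\Xi$, and (1) holds.

Consider the non-zero polynomial
$$\phi(\alpha)=\phi_1(\alpha)\prod_{i=1}^l\phi_i(\alpha_1,\dots,\alpha_{i-1},\alpha_i^*,\dots,\alpha_l^*).$$
Over $\mc Q'=\{\phi\neq0\}\subset\mc Q$ we can solve successively for $w_1,\dots,w_l$, and then for $w'$. So the map $\C^M\to\overline{\mc Q}$ has a holomorphic section over $\mc Q'$.

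\subsection{Monodromy}

Let $\mc X^{st}\subset\mc X$ be the set of classes whose flat bundle is stable on $\Sigma$. Its complement is closed and analytic, since non-stability is an analytic condition in holomorphic families \cite{NS}. A flat connection on a stable bundle is irreducible, so we have a holomorphic map $\mon:\mc Q\to\mc X^{st}$. We claim that it is a surjective submersion with connected fibers.

Let $E$ be stable of degree zero. Since $\deg\mc L=2g$, the bundle $E\otimes\mc L$ is globally generated and has $\HH^1=0$. For a flat connection on $E$, the sequence
$$\HH^0(K\otimes\End_0E)\to\HH^1\to\HH^1(\End_0E)$$
is exact. Varying $b$ produces the first space, and varying $\alpha$ surjects onto the last by \eqref{KS}. So $\mon$ is a submersion.

At a given point of $\Sigma$, linear dependence of $n-1$ sections of $E\otimes\mc L$ is a condition of codimension two. So the $(n-1)$-tuples of sections which are everywhere independent form a non-empty Zariski open subset of a vector space. In particular this set is connected. Each tuple presents $E$ as an extension of $\mc L^{n-1}$ by $\mc N$. This determines $\alpha$ and an isomorphism of extensions $E\cong E_\alpha$, which is unique because $\HH^0(\mathfrak n)=0$. Transporting the connection gives a continuous map from the set of tuples onto the fiber of $\mon$. This proves the claim.

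Put $\mc X'=\mon(\mc Q')$. Its complement in $\mc X^{st}$ consists of the points over which $\phi$ vanishes on the whole fiber. As the fibers are connected, this can be tested in a single product chart of the submersion, so the complement is closed and analytic. Since $\mc X'$ is non-empty and $\mc X$ is connected, we get (2).

Finally, the fibers of $\mc Q'\to\mc X'$ are complements of proper analytic subsets in connected complex manifolds, so they are connected. A smooth loop lifts along any surjective submersion with connected fibers. Indeed, lift it over finitely many overlapping arcs, and join consecutive lifts by an embedded path in a fiber. The submersion is a product near such a path, so the two lifts can be interpolated smoothly. Composing the lifted loop with the section $\mc Q'\to\C^M$ gives (3). \qed

\end{document}
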